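\documentclass[aps,rmp,reprint]{revtex4-1}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\AXIOM}[2]{\begin{description}\item[\underline{#1}] #2\end{description}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inecoll}[3]{\mathsf{inecoll}(#1#2\mathbin{:}#3)}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On the Consequences of Negative Mass Without Tuned Masses or Exact Conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A particle of negative relativistic mass is known to yield a faster-than-light particle when it fuses with a suitably chosen partner and four-momentum is conserved. We show that, over the real numbers, neither a chosen partner nor exact conservation is needed. Any normal particle with a different velocity will do, provided normal bodies can be aggregated and heavy ones can absorb the negative-mass particle. We find the exact amount of non-conservation at which this conclusion fails, and the ordered fields over which it holds. If conservation is exact and the available slower-than-light and light-speed particles respect Lorentz symmetry, then every four-momentum of non-zero mass occurs.
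\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\textcite{Bondi57} showed that general relativity allows a pair of bodies with masses of opposite sign to accelerate indefinitely. \textcite{Terletskii68} discussed negative masses alongside the imaginary masses of faster-than-light (FTL) particles. The mechanics of mixed pairs has since been studied by \textcite{SNK11} and \textcite{Ivanov12}, and \textcite{Hammond13} describes how a negative mass gains speed while passing through a wall. More recently, \textcite{Artigue25} has analysed elastic collisions whose total four-momentum is spacelike. These reverse the signs of the particles' energies, but preserve their squared rest masses and so create no FTL particles.

Inelastic collisions behave differently. Madar\'asz, Sz\'ekely and Stannett \cite{MSS14} proved axiomatically that if particles can fuse, and fusion conserves four-momentum, then negative relativistic mass entails FTL motion. Each of their three propositions uses a further axiom, which supplies a partner for the negative-mass particle. The partner is a light-speed particle of any desired mass, a stationary particle of any desired mass, or a particle of opposite velocity and almost opposite mass. The partner's mass is then tuned so that one collision gives an FTL product. Their argument therefore leaves open what happens if nature offers only a few kinds of particle, or if a conservation law tested on normal matter holds only roughly for exotic matter. We know of no later work that answers these questions.

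In this paper we answer both. Let the velocities of two particles of opposite mass sign differ by a vector of length $\Delta$. We allow their fusion to violate conservation by up to $\kappa\Delta+\eta$ times the smaller absolute mass, where $\kappa,\eta\ge0$ are constants. Over the reals, a given stock of non-FTL particles then forces FTL particles to exist \emph{if and only if} it contains such a pair with
\begin{equation}\label{eq:threshold}
  \Delta>\kappa\Delta+\eta
\end{equation}
(Theorems~\ref{thm:main} and~\ref{thm:sharp}). The sizes of the masses play no part. Apart from the aggregation of identical normal bodies, we assume only that a negative-mass particle can be absorbed by targets that are heavier than some fixed multiple of its own absolute mass. Under the collision axioms of \cite{MSS14}, it follows that either all particles of non-zero mass and finite speed share one velocity, or their masses share one sign, or there is no speed limit at all.

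Working axiomatically also shows what the removal of tuning costs. Our proof iterates collisions, and needs a weak first-order form of the Archimedean property, which holds automatically over the reals. The conclusion fails over every non-Archimedean field (Proposition~\ref{prop:nonarch}). Over arbitrary Euclidean fields we still obtain two strengthenings of \cite{MSS14}. All three of its propositions survive any $\kappa<1$ when $\eta=0$ (Proposition~\ref{prop:single}). With Lorentz symmetry and exact conservation, \emph{every} FTL four-momentum of non-zero mass arises in a single collision (Theorem~\ref{thm:all}).

We proceed in two steps. Section~\ref{sec:informal} describes the mechanisms informally. Section~\ref{sec:formal} states the axioms and gives the proofs, which do not rely on the informal discussion.

\section{Generating FTL particles from untuned masses}
\label{sec:informal}

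Throughout, the speed of light is $1$ and `mass' is relativistic mass, measured by one fixed inertial observer. A particle of mass $m\ne0$ and velocity $\bv$ has four-momentum $(m,\bp)$ with $\bp=m\bv$. It is FTL exactly when $|\bp|>|m|$. The \emph{gap} between two particles is the length of the difference of their velocities.

Without tuning, no fixed number of collisions is enough. Let $a$ be at rest with mass $-\mu$, and let $b$ move at light-speed with mass $1$. Anything built from copies of $a$, $b$ and earlier products in $n$ fusions contains $j\le2^n$ copies of $b$. If it contains no copy of $a$, its speed is $1$. Otherwise $|m|\ge\mu-j$ and $|\bp|=j$, so it is not FTL when $\mu\ge2^{n+1}$.

\subsection{First thought experiment}
\label{subsec:exp1}

Let $a$ have mass $-\mu<0$ and velocity $\bu$, and let $b$ have positive mass and velocity $\bv\ne\bu$. By aggregating copies of $b$ we obtain a target of velocity $\bv$ whose mass $M$ is as large as we like. We now let the target absorb copies of $a$, one at a time. If four-momentum is conserved, its velocity $\bv_n$ after $n$ absorptions satisfies
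\begin{equation}
  \bv_n-\bu=\frac{M}{M-n\mu}\,(\bv-\bu).
\end{equation}
A stream of normal dust would drag the target towards the velocity of the stream. A stream of negative mass drives it away. At the last $n$ for which $M-n\mu>0$, the gap is at least $M|\bv-\bu|/\mu$, and this is as large as we please.

\subsection{Second thought experiment}
\label{subsec:exp2}

Now suppose that some momentum goes missing in each absorption. If the present gap is $g$ and the mass after absorption is $m$, exact conservation would widen the gap by $g\mu/m$. A momentum error of at most $(\kappa g+\eta)\mu$ still leaves a gain of at least
\begin{equation}
  (g-\kappa g-\eta)\,\mu/m.
\end{equation}
If (\ref{eq:threshold}) holds at the start, then it continues to hold as the gap grows. As $m$ runs down from $M$, the terms $\mu/m$ form a harmonic sum, which is unbounded as $M$ increases. So the target again becomes FTL. If (\ref{eq:threshold}) fails, the permitted error can cancel the whole recoil, and the target need never change its velocity.

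The formal proof must also allow errors in the mass. These may be so large that the target becomes heavier when it absorbs negative mass.

\subsection{Third thought experiment}
\label{subsec:exp3}

Suppose instead that we cannot choose the rest masses of $a$ and $b$, but can set them in motion as we wish. If we send them towards each other at high speeds, we can make their relativistic masses nearly cancel. Their momenta point the same way, so the product is FTL. We shall see that the freedom in the two motions is enough to reach any prescribed FTL four-momentum.

\section{Axiomatic treatment}
\label{sec:formal}

We use the first-order framework of \cite{MSS14}, and recall everything that we need from it.

\subsection{Quantities and particles}

The language has a sort $Q$ of quantities and a sort of bodies. Some bodies are inertial observers and some are inertial particles, which we simply call particles. We fix one observer and suppress it from the notation. \emph{Our axioms are required only for this observer.} Each particle $b$ has a mass $m(b)\in Q$ and a worldline in $Q^4$, whose first coordinate is time.

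\AXIOM{\ax{AxEField}}{$Q$ is a Euclidean field, that is, an ordered field in which every non-negative element is a square.}

\AXIOM{\ax{AxIp}}{The worldline of each particle is a line, half-line or segment containing more than one point.}

Euclidean lengths of vectors exist over such fields, and obey the triangle and Cauchy--Schwarz inequalities. A particle $b$ has \textbf{finite speed} if time is not constant on its worldline. It then has a velocity $\bv(b)\in Q^3$, a speed $|\bv(b)|$ and a four-momentum
\[
  P(b)=\bigl(m(b),\,m(b)\bv(b)\bigr).
\]
Whenever we mention one of these, finite speed is understood. We call a particle of finite speed \textbf{normal} if $m(b)>0$, and \textbf{FTL} if $|\bv(b)|>1$. A \textbf{copy} of $b$ is a particle with the same mass and velocity. The \textbf{gap} between $a$ and $b$ is $g(a,b)=|\bv(b)-\bv(a)|$.

\subsection{Collision axioms}

A particle is \textbf{incoming} at a point of its worldline if all other points of the worldline are strictly earlier, and \textbf{outgoing} there if they are all strictly later. We write $\inecoll abc$, and say that $a$ and $b$ \textbf{fuse} to form $c$, if the distinct particles $a$ and $b$ are incoming at a point at which $c$ is the unique outgoing particle. All three then have finite speed. The \textbf{defect} of the collision is
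\[
  (d_0,\bd)=P(c)-P(a)-P(b).
\]

The two collision axioms of \cite{MSS14} are as follows.

\AXIOM{\ax{AxInecoll}}{If $a$ and $b$ (possibly equal) have finite speed and $m(a)+m(b)\ne0$, then some copy of $a$ fuses with some copy of $b$.}

\AXIOM{\ax{ConsFourMomentum}}{The defect of every fusion is zero.}

We replace them by three weaker axioms, which depend on constants $L\ge1$ and $\kappa,\eta\ge0$ in $Q$. The first asks only that sufficiently heavy targets can absorb negative mass.

\AXIOM{\ax{AxAbsorb_L}}{If $a$ and $b$ have finite speed, $m(a)<0$ and $m(b)>L|m(a)|$, then some copy of $a$ fuses with some copy of $b$.}

The second concerns normal matter alone. It lets two identical bodies travelling together count as one.

\AXIOM{\ax{AxDouble}}{For each normal particle $b$ there is a particle with four-momentum $2P(b)$.}

The third bounds the defect when the masses have opposite signs.

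\AXIOM{\ax{ApproxCons_{\kappa,\eta}}}{If $\inecoll abc$ and $m(a)<0<m(b)$, then
\[
  |d_0|+|\bd|\le\bigl(\kappa g(a,b)+\eta\bigr)\min\{|m(a)|,m(b)\}.
\]}

We write \ax{Abs} for these three axioms together with \ax{AxEField} and \ax{AxIp}. For one refinement we shall also use the following.

\AXIOM{\ax{ConsMass}}{If $\inecoll abc$ and $m(a)<0<m(b)$, then $d_0=0$.}

For every choice of the constants, all four new axioms follow from \ax{AxInecoll} and \ax{ConsFourMomentum}. To obtain \ax{AxDouble}, fuse two copies of $b$.

\subsection{Formalizing repeated absorption}

The first two thought experiments repeat an operation an unspecified number of times. To express this in first-order logic we use an axiom schema. `Definable' always means definable, with parameters, by a formula of our language.

\AXIOM{\ax{AxArch}}{Let $H\subseteq Q$ be non-empty and definable, and let $\sigma>0$. If for each $h\in H$ there is $h'\in H$ with $h'\ge h+\sigma$, then $H$ is unbounded above.}

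The schema holds in every model whose field is Archimedean, since $H$ then has elements at least $h+n\sigma$ for every natural number $n$. In particular, \emph{it is no assumption at all when $Q=\mathbb{R}$.} It also follows from the schema stating that non-empty bounded definable sets have suprema: apply the hypothesis to some $h>\sup H-\sigma$. That schema was used by \textcite{MNS06} to prove the twin paradox, and we borrow from them the idea of restricting such a principle to definable sets.

For the next two results, fix particles $a$ and $b$ of finite speed with $m(a)<0<m(b)$, whose gap $\Delta=g(a,b)$ satisfies (\ref{eq:threshold}). Put
\begin{gather*}
  \mu=-m(a),\qquad \bu=\bv(a),\qquad g(x)=g(a,x),\\
  \gamma=(1-\kappa)\Delta-\eta>0.
\end{gather*}
Since $\eta\ge0$, we have $\Delta>0$ and $\kappa<1$. Hence
\begin{equation}\label{eq:margin}
  \kappa t+\eta\le t-\gamma\qquad\text{for all }t\ge\Delta.
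\end{equation}

\begin{lem}\label{lem:recoil}
Assume \ax{Abs}. Let $x$ be a particle with $g(x)\ge\Delta$ and $m(x)>\max\{L,1+g(x)\}\,\mu$. Suppose that $|\bv(x)|\le1$ or that \ax{ConsMass} holds. Then there is a normal particle $z$ such that
\begin{align}
  |m(z)-m(x)|&\le(1+g(x))\,\mu,\label{eq:masschange}\\
  g(z)&\ge g(x)+\gamma\mu/m(z).\label{eq:gain}
\end{align}
\end{lem}

\begin{proof}
By \ax{AxAbsorb_L}, copies of $a$ and $x$ fuse to form some $z$. The smaller absolute mass is $\mu$, so \ax{ApproxCons_{\kappa,\eta}} and (\ref{eq:margin}) give
\begin{equation}\label{eq:defect}
  |d_0|+|\bd|\le(g(x)-\gamma)\mu.
\end{equation}
By the definition of the defect,
\begin{align*}
  m(z)&=m(x)-\mu+d_0,\\
  m(z)\bv(z)&=m(x)\bv(x)-\mu\bu+\bd.
\end{align*}
The first equation gives (\ref{eq:masschange}), and hence $m(z)>0$. Subtracting $\bv(x)$ times the first equation from the second gives
\[
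  m(z)\bigl(\bv(z)-\bv(x)\bigr)=\mu\bigl(\bv(x)-\bu\bigr)+\bd-d_0\bv(x).
\]
Either $|\bv(x)|\le1$ or $d_0=0$. In both cases (\ref{eq:defect}) shows that $|\bd-d_0\bv(x)|\le(g(x)-\gamma)\mu$. Taking the scalar product with the unit vector $\bn=(\bv(x)-\bu)/g(x)$, we obtain
\[
  m(z)\,\bn\cdot\bigl(\bv(z)-\bv(x)\bigr)\ge\gamma\mu.
\]
Therefore
\[
  g(z)\ge\bn\cdot(\bv(z)-\bu)\ge g(x)+\gamma\mu/m(z).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Assume \ax{Abs} and \ax{AxArch}. Suppose that some negative-mass particle and some normal particle have a gap $\Delta>\kappa\Delta+\eta$. Then:
\begin{enumerate}
\item[(i)] there are FTL particles of arbitrarily large positive mass;
\item[(ii)] if \ax{ConsMass} also holds, then for all $N,V\in Q$ there is a particle of mass greater than $N$ and finite speed greater than $V$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove both parts together. If the conclusion fails, there are $N_0$ and $V\ge1$, with $V=1$ in case (i), such that every finite-speed particle of mass greater than $N_0$ has speed at most $V$. Put
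\[
  C=1+V+|\bu|,\qquad \varepsilon=\frac{\gamma}{4C},
\]
and enlarge $N_0$ so that $N_0\ge\max\{L,C\}\mu$. Every finite-speed particle $x$ with $m(x)>N_0$ has $1+g(x)\le C$. If also $g(x)\ge\Delta$, then Lemma~\ref{lem:recoil} applies to $x$, and the change of mass is at most $C\mu$.

Let $H$ be the set of those $t\ge\Delta$ for which there are normal particles $x$ of arbitrarily large mass with $g(x)\ge t$. This set is definable and bounded above by $C$.

\textbf{Step 1: $\Delta\in H$.}
Consider the masses of the particles that have velocity $\bv(b)$ and mass at least $m(b)$. They form a non-empty definable set. By \ax{AxDouble}, each member is exceeded by another by at least $m(b)$. By \ax{AxArch} the set is unbounded, and all these particles have $g=\Delta$.

\textbf{Step 2: if $t\in H$, then $t+\varepsilon\in H$.}
Suppose not. Then there is $N\ge N_0$ such that
\begin{equation}\label{eq:cap}
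  m(y)>N\ \Rightarrow\ g(y)<t+\varepsilon
\end{equation}
for all finite-speed particles $y$. Since $t\in H$, we can choose $x$ with $g(x)\ge t$ and mass $M>4N$. Let $Y$ be the set of finite-speed particles $y$ satisfying
\begin{equation}\label{eq:Y}
\begin{gathered}
  t\le g(y)<t+\varepsilon,\\
  |m(y)-M|\le\frac{M}{2\varepsilon}\bigl(g(y)-t\bigr).
\end{gathered}
\end{equation}
By (\ref{eq:cap}), $x\in Y$.

Take any $y\in Y$. By (\ref{eq:Y}),
\[
  2N<M/2<m(y)<3M/2.
\]
Let $z$ be given by Lemma~\ref{lem:recoil} applied to $y$. Since $|m(z)-m(y)|\le C\mu\le N$, we have $N<m(z)<2M$. So (\ref{eq:gain}) and (\ref{eq:cap}) give
\[
  g(y)+\sigma\le g(z)<t+\varepsilon,\qquad\text{where }\sigma=\frac{\gamma\mu}{2M}.
\]
Our choice of $\varepsilon$ makes $C\mu=M\sigma/(2\varepsilon)$. Consequently
\begin{align*}
  |m(z)-M|&\le\frac{M}{2\varepsilon}\bigl(g(y)-t\bigr)+C\mu\\
          &=\frac{M}{2\varepsilon}\bigl(g(y)+\sigma-t\bigr)
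          \le\frac{M}{2\varepsilon}\bigl(g(z)-t\bigr),
\end{align*}
and so $z\in Y$.

The definable set $\{g(y):y\in Y\}$ is thus non-empty, and each member is exceeded by another by at least the fixed amount $\sigma$. It is also bounded by $t+\varepsilon$. This contradicts \ax{AxArch}, and completes Step~2.

By Steps 1 and 2 and \ax{AxArch}, the set $H$ is unbounded. This contradicts the bound $C$.
\end{proof}

The case $\kappa=\eta=0$ removes the additional axioms of \cite{MSS14}, and strengthens its conclusion.

\begin{cor}\label{cor:exact}
Assume \ax{AxEField}, \ax{AxIp}, \ax{AxInecoll}, \ax{ConsFourMomentum} and \ax{AxArch}. Consider the particles of finite speed and non-zero mass. Either their masses all have the same sign, or their velocities are all equal, or their speeds are unbounded.
\end{cor}

\begin{proof}
Suppose both signs occur. If every negative-mass particle has the same velocity as every normal particle, then all the velocities are equal. Otherwise some such pair has $\Delta>0$, and Theorem~\ref{thm:main}(ii) applies.
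\end{proof}

\subsection{Models without FTL particles}

We next show that neither the threshold nor the Archimedean assumption can be improved away. Both counterexamples come from one construction.

\begin{lem}\label{lem:model}
Let $Q$ be a Euclidean field, and let $\PP\subseteq Q^4$ be a set of four-momenta of non-zero mass. Suppose that $A*B=B*A\in\PP$ is defined whenever the masses of $A,B\in\PP$ have non-zero sum. Then there is a model over $Q$ of \ax{AxIp} and \ax{AxInecoll} with the following properties. Every particle has finite speed, the four-momenta that occur are exactly those in $\PP$, and every fusion of particles with four-momenta $A$ and $B$ produces $A*B$.
\end{lem}

\begin{proof}
Take a single observer. Since $Q$ is infinite, we can assign distinct points of $Q^4$ to the ordered pairs $(A,B)$ for which $A*B$ is defined. For each pair, introduce three new particles. Two have four-momenta $A$ and $B$, and their worldlines are the half-lines with the corresponding velocities that end at the assigned point. The third has four-momentum $A*B$, and its worldline is the corresponding half-line that starts there.

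A particle can be incoming or outgoing only at the endpoint of its worldline. The fusions are therefore exactly those we have arranged, and \ax{AxInecoll} holds. Each $A\in\PP$ occurs, because $A*A$ is defined.
\end{proof}

Taking all four-momenta of non-zero mass, with $*$ as addition, shows that the hypotheses of Theorem~\ref{thm:main} are consistent over $\mathbb{R}$. A different choice gives the converse of that theorem.

\begin{thm}\label{thm:sharp}
Let $Q$ be an Archimedean Euclidean field, and fix $L\ge1$ and $\kappa,\eta\ge0$. Let $S$ be any set of four-momenta $(m,\bp)$ with $m\neq0$ and $|\bp|\le|m|$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every model of \ax{Abs} over $Q$ in which all members of $S$ occur contains an FTL particle.
\item[(b)] Two members of $S$ have masses of opposite sign and a gap $\Delta>\kappa\Delta+\eta$.
\end{enumerate}
If (b) fails, the model refuting (a) can be chosen to satisfy \ax{AxInecoll} and \ax{ConsMass}, and to conserve four-momentum in all fusions of equal-sign masses.
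\end{thm}

\begin{proof}
That (b) implies (a) is Theorem~\ref{thm:main}. Suppose (b) fails. Let $K_+$ and $K_-$ be the convex hulls of the velocities $\bp/m$ of the positive-mass and negative-mass members of $S$, respectively. Both lie in the closed unit ball. We claim that
\begin{equation}\label{eq:hull}
  |\bw-\bu|\le\kappa|\bw-\bu|+\eta
\end{equation}
for all $\bw\in K_+$ and $\bu\in K_-$. This is trivial if $\kappa\ge1$. If $\kappa<1$, it says that $|\bw-\bu|\le\eta/(1-\kappa)$. That bound holds for the velocities in $S$, and it passes to convex combinations by the triangle inequality.

Let $\PP$ consist of all $(m,m\bv)$ such that either $m>0$ and $\bv\in K_+$, or $m<0$ and $\bv\in K_-$. Then $S\subseteq\PP$, and $\PP$ is closed under doubling. If the masses of $A$ and $B$ have the same sign, put $A*B=A+B$, which lies in $\PP$ by convexity. If they have opposite signs and do not cancel, write the two four-momenta as $(m,m\bv)$ and $(m',m'\bv')$ with $|m|>|m'|$, and put
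\[
  A*B=\bigl(m+m',\,(m+m')\bv\bigr).
\]
This lies in $\PP$, because $m+m'$ has the sign of $m$. Its defect has $d_0=0$ and $|\bd|=|m'|\,|\bv-\bv'|$. By (\ref{eq:hull}), this is within the bound allowed by \ax{ApproxCons_{\kappa,\eta}}.

Lemma~\ref{lem:model} now gives a model with all the stated properties, and no speed in it exceeds $1$.
\end{proof}

In particular, when $\eta=0$ the critical value of $\kappa$ is exactly $1$. When $\kappa=0$ the critical gap is exactly $\eta$.

\begin{prop}\label{prop:nonarch}
Over every non-Archimedean Euclidean field there is a model of \ax{AxIp}, \ax{AxInecoll} and \ax{ConsFourMomentum} that has no FTL particles, although it contains a negative-mass particle and a normal particle with gap $1$.
\end{prop}

\begin{proof}
Let $I$ be the additive group of infinitesimals, that is, of those $x$ with $|x|<1/n$ for all positive integers $n$. By assumption $I\ne\{0\}$. Put $s(m,\bp)=-m-|\bp|$, so that $s(A+B)\ge s(A)+s(B)$. Define
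\begin{align*}
  \PP_+&=\{(m,\bp): 0<m\in I,\ |\bp|\le m\},\\
  \PP_-&=\{A: s(A)>i\text{ for all }i\in I\}.
\end{align*}
Members of $\PP_-$ have negative mass and speed less than $1$. Each of the two sets is closed under addition. If $A\in\PP_-$ and $B\in\PP_+$, then $s(B)\in I$, and so $A+B\in\PP_-$.

Apply Lemma~\ref{lem:model} to $\PP_+\cup\PP_-$, with $*$ as addition. No speed in the resulting model exceeds $1$. It contains the four-momenta $(-1,0,0,0)$ and $(i,i,0,0)$ for each positive $i\in I$, and these have gap $1$.
\end{proof}

So, without \ax{AxArch}, Corollary~\ref{cor:exact} holds for all models over a given Euclidean field if and only if that field is Archimedean. As there are non-Archimedean real closed fields, even the full first-order theory of the real field cannot replace \ax{AxArch}.

Nor can the two existence axioms in \ax{Abs} be omitted from Theorem~\ref{thm:main}. Without \ax{AxAbsorb_L}, we can realize all non-FTL four-momenta of non-zero mass on full lines, with no fusions. Without \ax{AxDouble}, we can take just two particles on full lines, with masses $-1$ and $1$ and any velocities in the unit ball. Then \ax{AxAbsorb_L} holds vacuously.

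\subsection{Single collisions over arbitrary Euclidean fields}

We now drop \ax{AxArch}. The additional axioms of \cite{MSS14}, stated for our fixed observer, are these.

\AXIOM{\ax{AxThExp_1}}{Every positive mass occurs with every velocity of length $1$.}

\AXIOM{\ax{AxThExp_2}}{Every positive mass occurs at rest.}

\AXIOM{\ax{AxThExp_3}}{For each $\varepsilon>0$ and each finite-speed particle $a$, some particle has velocity $-\bv(a)$ and mass strictly between $(1+\varepsilon)|m(a)|$ and $(1+2\varepsilon)|m(a)|$.}

The next result contains all three propositions of \cite{MSS14}, with weaker collision axioms.

\begin{prop}\label{prop:single}
Assume \ax{AxEField}, \ax{AxIp}, \ax{AxAbsorb_1} and \ax{ApproxCons_{\kappa,0}} with $\kappa<1$. Let $a$ have finite speed and negative mass. Suppose that \ax{AxThExp_1} holds, or that $\bv(a)\ne\mathbf{0}$ and one of \ax{AxThExp_2} and \ax{AxThExp_3} holds. Then there is an FTL particle.
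\end{prop}

\begin{proof}
Put $\mu=-m(a)$ and $\bu=\bv(a)$. We may assume that $|\bu|\le1$. In the three cases, respectively, let $\bw$ be a unit vector other than $\bu$, the zero vector, or $-\bu$. Then $|\bw|\le1$ and $\Delta=|\bw-\bu|>0$. In each case the axiom provides a particle $b$ of velocity $\bw$ and mass $(1+\varepsilon)\mu$, for some $\varepsilon$ with $0<2\varepsilon<(1-\kappa)\Delta$.

By \ax{AxAbsorb_1}, copies of $a$ and $b$ fuse to form a particle $c$, and
\begin{align*}
  m(c)&=\varepsilon\mu+d_0,\\
  m(c)\bv(c)&=\mu(\bw-\bu)+\varepsilon\mu\bw+\bd.
\end{align*}
Hence
\begin{align*}
  |m(c)\bv(c)|-|m(c)|&\ge\mu\Delta-2\varepsilon\mu-|d_0|-|\bd|\\
  &\ge\mu\bigl((1-\kappa)\Delta-2\varepsilon\bigr)>0,
\end{align*}
so $c$ is FTL.
\end{proof}

Finally we formalize the thought experiment of Subsection~\ref{subsec:exp3}. For $A=(m,\bp)$ and $A'=(m',\bp')$, write $\langle A,A'\rangle=mm'-\bp\cdot\bp'$. The next axiom says that a non-FTL particle can be given any state of motion that Lorentz symmetry allows. It provides no new rest masses, and makes no claim about how FTL particles transform.

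\AXIOM{\ax{AxShell}}{Let $b$ have non-zero mass and speed at most $1$. If $A\in Q^4$ has mass of the same sign as $m(b)$, and $\langle A,A\rangle=\langle P(b),P(b)\rangle$, then some particle has four-momentum $A$.}

\begin{thm}\label{thm:all}
Assume \ax{AxEField}, \ax{AxIp}, \ax{AxInecoll}, \ax{ConsFourMomentum} and \ax{AxShell}. Suppose that $a$ and $b$ have speeds at most $1$, and that $m(a)<0<m(b)$. Then:
\begin{enumerate}
\item[(i)] every $(m,\bp)$ with $0<|m|<|\bp|$ is produced by a single fusion of two non-FTL particles having the rest masses of $a$ and $b$;
\item[(ii)] every $(m,\bp)\in Q^4$ with $m\ne0$ is the four-momentum of some particle.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We use the usual two-body decomposition of a four-momentum, with one energy reversed. Put $\alpha=\langle P(a),P(a)\rangle\ge0$ and $\beta=\langle P(b),P(b)\rangle\ge0$. Let $t=\sqrt{|\bp|^2-m^2}>0$ and $\bn=\bp/|\bp|$, and choose a unit vector $\bn'$ perpendicular to $\bn$. The vectors
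\[
  E_0=\frac{(|\bp|,m\bn)}{t},\quad E_1=\frac{(m,\bp)}{t},\quad E_2=(0,\bn')
\]
are pairwise orthogonal for $\langle\cdot,\cdot\rangle$, with squares $1$, $-1$ and $-1$. Put
\[
  r=\frac{t^2+\beta-\alpha}{2t},\qquad s=t-r.
\]
Then $r^2-s^2=(2r-t)t=\beta-\alpha$, so we may define
\[
  e=\sqrt{\alpha+r^2+1}=\sqrt{\beta+s^2+1}.
\]
Now let
\[
  A=-eE_0+rE_1+E_2,\qquad B=eE_0+sE_1-E_2.
\]
We have $\langle A,A\rangle=\alpha$, $\langle B,B\rangle=\beta$ and $A+B=tE_1=(m,\bp)$. The masses of $A$ and $B$ are
\[
  \frac{-e|\bp|+rm}{t}<0\quad\text{and}\quad\frac{e|\bp|+sm}{t}>0,
\]
because $e>|r|$, $e>|s|$ and $|\bp|>|m|$. By \ax{AxShell}, both $A$ and $B$ occur, and they are not FTL since $\alpha,\beta\ge0$. Their masses sum to $m\ne0$. By \ax{AxInecoll} and \ax{ConsFourMomentum}, they fuse to give $(m,\bp)$.

(ii) Choose $\bq\in Q^3$ with $|\bq|>(|m|+|\bp|)/2$. Then $|\bp/2\pm\bq|>|m|/2>0$, so both four-momenta $(m/2,\,\bp/2\pm\bq)$ occur by (i). Fusing them gives $(m,\bp)$.
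\end{proof}

\section{Concluding remarks}

Over the real numbers, the step from negative mass to FTL motion needs neither an adjustable mass nor exact conservation. Condition (\ref{eq:threshold}) says precisely when the step can be made. This has two direct consequences.
\begin{itemize}
\item If a negative-mass particle were observed, a single normal particle moving relative to it would be enough to apply the argument. Four-momentum conservation could then be replaced by a bound on the error: any fixed fraction, less than one, of the expected recoil may be lost.
\item A theory that admits negative mass but excludes FTL particles cannot escape merely by restricting the elementary masses to a discrete list, or by forbidding fusions between nearly opposite masses. If normal bodies can be aggregated and the two kinds of matter can move relative to each other, then either absorption must fail for some arbitrarily heavy targets, or the defect must exceed every tolerance satisfying (\ref{eq:threshold}).
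\end{itemize}

These results are conditional, as are those of \cite{MSS14}. Absorption remains a substantial physical assumption, and elastic theories such as that of \textcite{Artigue25} do not make it. Moreover, both `heavy' and the bound on the defect refer to the chosen observer, for whom a target of small rest mass may be heavy if it is fast enough. In return, Theorems~\ref{thm:main} and~\ref{thm:sharp} assume nothing about other observers or the transformations between them.

\end{document}
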